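# Short Proofs of Convexity and of Sum-Product Convergence for the Bethe Permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel showed that the Bethe free energy function associated with the permanent is convex, and that the sum-product algorithm finds its minimum. We give short, self-contained proofs of both statements. Convexity follows, without case distinctions, from one Cauchy–Schwarz inequality summed over the coordinates. Convergence to an interior minimum follows from an averaging identity, and convergence to a vertex follows from comparison with a recursion in two real variables.

Our proof also removes an assumption on the location of the minimum, and it covers a borderline case that the original proof omits. A $3\times3$ example shows that the originally claimed exponential convergence rate is false in this borderline case. We prove that rate in all other cases.

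## I. Introduction

This paper is about an approximation to the following quantity.

**Definition 1.** The permanent of an $n\times n$ matrix $\theta=(\theta_{ij})$ is
$$\operatorname{perm}(\theta)\triangleq\sum_\sigma\prod_i\theta_{i\sigma(i)},$$
where $\sigma$ runs through the permutations of $\{1,\dots,n\}$. □

### A. The Bethe Approximation to the Permanent

For non-negative matrices, Chertkov, Kroc, and Vergassola [2] and Huang and Jebara [3] proposed to estimate the permanent by minimizing a Bethe free energy function $F_{\rm B}$ with the sum-product algorithm (SPA). The resulting estimate, the Bethe permanent, is within a factor $2^{n/2}$ of the permanent [4], [5]. The main result of Vontobel [1] explains why it can be computed, and has two parts.

- **Convexity** [1, Theorems 20 and 22, Corollary 23]. The function $F_{\rm B}$ is convex on the set of doubly stochastic matrices.
- **Convergence** [1, Theorem 32]. For a positive matrix with $n\ge3$, the SPA converges to the minimum of $F_{\rm B}$ from any positive initial messages. This is stated under the assumption that the minimum is at an interior point or at a vertex, and with an exponential rate.

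We reprove these as Theorem 4 (with Corollary 5) and Theorem 12. Apart from calculus, we use only the Cauchy–Schwarz inequality and the existence of Perron eigenvectors.

One claim of [1, Theorem 32] has to be corrected. When the minimum is at a vertex, a certain spectral radius $\rho$ is at most $1$. The proof in [1, Appendix G-A] takes it to be strictly smaller than $1$, but $\rho=1$ can occur. For $\rho=1$ we prove all the claimed limits, and Example 13 shows that the exponential rate can fail.

### B. Related Work

The convexity proof in [1, Appendix A] treats interior points, vertices, and other boundary points of a simplex separately. In the interior it asks whether some coordinate exceeds $1/2$. If one does, it reduces to a worst-case sign pattern and bounds two parts of the Hessian separately.

The simplest earlier proof that we know of is due to Gurvits [4, Section 5.1], and it applies to a wider class of functions. It keeps the case distinction at $1/2$ and uses two auxiliary facts: a semidefiniteness criterion for diagonal forms with one negative entry, and the superadditivity of convex functions. Recent papers [6], [7] quote the result from [1].

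The Cauchy–Schwarz step in our proof already occurs in [1], for the one coordinate that exceeds $1/2$. Our observation is that applying it to *every* coordinate and summing is the whole proof.

The convergence proof in [1] relies on convexity, on a theorem of Yedidia, Freeman, and Weiss [8], on a maximization of entropy rates over Markov chains, and on a contraction over two iterations with repeated rescaling of the messages. We need none of these. We do keep three ideas from [1]: the spectral radius $\rho$, the use of Perron eigenvectors to choose a direction away from a vertex, and the fact that relative message errors are averaged by the SPA. Other ingredients have the following sources.

- The stationarity equation (7) appears in Watanabe and Chertkov [9] and in [4]. The threshold between interior and vertex solutions is studied in [9], on a family of matrices that includes the one in Example 13. Rescaling to a diagonally dominant matrix is used in [4, Section 5.2].
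- Two averages that share a term are close to each other. This is the classical argument for scrambling stochastic matrices; see [10].
- Monotonicity of message updates is a known tool, used for matchings by Lelarge [11] and for ferromagnetic Ising models by Koehler [12].

Williams and Lau [13] prove convergence by contraction when vertices may stay unmatched, which excludes the present setting. Huang and Vontobel [14] treat more general factor graphs and obtain convergence when a positive fixed point exists.

### C. Overview of the Paper

Section II defines the Bethe permanent, Section III proves convexity, and Section IV analyzes the SPA. Sections III and IV are independent of each other. Section V concludes the paper, and two proofs from Section IV are given in the appendices.

### D. Basic Notations and Definitions

We write $\Pi_n$ for the simplex of probability vectors of length $n$, and $\Gamma_n$ for the polytope of doubly stochastic $n\times n$ matrices. The (relative) interior of $\Gamma_n$ consists of its positive matrices. Its vertices are the permutation matrices $P_\sigma$, with ones at the positions $(i,\sigma(i))$. Inequalities between matrices are entrywise, logarithms are natural, and $0\log0=0$.

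A sequence converges *exponentially fast* if its distance to the limit is at most $Ce^{-\nu t}$. The constants $C,\nu>0$ may depend on $\theta$ and on the initial messages.

**Assumption 2.** As in the corresponding sections of [1], $\theta$ is a positive $n\times n$ matrix with $n\ge2$. In Section IV and in the appendices, $n\ge3$. □

## II. The Bethe Permanent

We use the parameterization by doubly stochastic matrices in which the results of [1] are stated.

**Definition 3.** For $\xi\in[0,1]$ let $s(\xi)\triangleq-\xi\log\xi+(1-\xi)\log(1-\xi)$, and for $\xi\in\Pi_n$ let $S(\xi)\triangleq\sum_\ell s(\xi_\ell)$. The Bethe entropy function and the Bethe free energy function on $\Gamma_n$ are
$$H_{\rm B}(\gamma)\triangleq\sum_{i,j}s(\gamma_{ij}),\qquad F_{\rm B}(\gamma)\triangleq-\sum_{i,j}\gamma_{ij}\log\theta_{ij}-H_{\rm B}(\gamma).$$
The Bethe permanent is $\operatorname{perm}_{\rm B}(\theta)\triangleq\exp(-\min_{\Gamma_n}F_{\rm B})$. □

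The function $s$ is continuous on $[0,1]$ and satisfies
$$s(1-\xi)=-s(\xi),\qquad s(\varepsilon)=-\varepsilon\log\varepsilon-\varepsilon+O(\varepsilon^2)\quad(\varepsilon\downarrow0).\tag{1}$$
On $(0,1)$ we have $s'(\xi)=-2-\log\big(\xi(1-\xi)\big)$ and $s''(\xi)=\frac1{1-\xi}-\frac1\xi$.

## III. Concavity of the Bethe Entropy Function and Convexity of the Bethe Free Energy Function

**Theorem 4.** The function $S$ is concave and non-negative on $\Pi_n$. Moreover,

- it vanishes on the edges of $\Pi_n$, and hence everywhere if $n=2$;
- it is strictly concave on every line segment that is not contained in an edge.

*Proof:* Fix a segment in $\Pi_n$ with direction $d\ne0$, so that $\sum_\ell d_\ell=0$. Discard the coordinates that vanish on the whole segment, since they contribute nothing to $S$. At a point $\xi$ of the open segment the remaining coordinates lie in $(0,1)$, and the second derivative of $S$ in the direction $d$ is
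$$\sum_\ell\frac{d_\ell^2}{1-\xi_\ell}-Q,\qquad\text{where } Q\triangleq\sum_\ell\frac{d_\ell^2}{\xi_\ell}.$$
For every $\ell$, the Cauchy–Schwarz inequality gives
$$d_\ell^2=\Big(\sum_{k\ne\ell}d_k\Big)^2\le\Big(\sum_{k\ne\ell}\xi_k\Big)\Big(\sum_{k\ne\ell}\frac{d_k^2}{\xi_k}\Big)=(1-\xi_\ell)\Big(Q-\frac{d_\ell^2}{\xi_\ell}\Big),$$
which rearranges to
$$\frac{d_\ell^2}{1-\xi_\ell}\le\xi_\ell\,Q.\tag{2}$$
Summing (2) over $\ell$ shows that the second derivative is at most $0$. By continuity, $S$ is concave on the closed segment.

By (1), $S$ vanishes on the edges and vertices of $\Pi_n$, so concavity gives $S\ge0$. If the segment is not contained in an edge, then at least three coordinates remain. Equality in (2) means that the ratios $d_k/\xi_k$, $k\ne\ell$, agree. Equality for every $\ell$ would therefore make all these ratios agree, which is impossible because $\sum_kd_k=0$ and $d\neq0$. ■

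**Corollary 5.** On $\Gamma_n$, the function $H_{\rm B}$ is concave and non-negative, and the function $F_{\rm B}$ is convex.

*Proof:* The value $H_{\rm B}(\gamma)$ is the sum of $S$ over the rows of $\gamma$, and $F_{\rm B}+H_{\rm B}$ is linear. ■

The same proof applies if $\theta$ has zero entries. In that case $F_{\rm B}$ is finite on the face of $\Gamma_n$ where the corresponding entries of $\gamma$ vanish, and it is $+\infty$ elsewhere.

## IV. Convergence of the Sum-Product Algorithm

### A. Message Update Rules

**Definition 6.** For positive $n\times n$ matrices $x$ and $y$, let
$$\mathcal R(x)_{ij}\triangleq\frac{\theta_{ij}}{\sum_{\ell\ne j}x_{i\ell}},\qquad\mathcal C(y)_{ij}\triangleq\frac{\theta_{ij}}{\sum_{k\ne i}y_{kj}}.$$
The SPA starts from a positive matrix $x^{(0)}$ and computes the messages
$$y^{(t)}=\mathcal R(x^{(t-1)}),\qquad x^{(t)}=\mathcal C(y^{(t)}),\qquad t\ge1.$$
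Suppressing the superscript $(t)$, put $X_i\triangleq\sum_jx_{ij}$ and $Y_j\triangleq\sum_iy_{ij}$. The beliefs $p,q$ and the estimate $Z$ at iteration $t$ are
$$p_{ij}\triangleq\frac{x_{ij}}{X_i},\qquad q_{ij}\triangleq\frac{y_{ij}}{Y_j},\qquad Z\triangleq\frac{\prod_iX_i\,\prod_jY_j}{\prod_{i,j}(1+x_{ij}y_{ij}/\theta_{ij})}.$$
□

This is the algorithm of [1]. The left-going and right-going inverse likelihood ratios used there are $x_{ij}/\sqrt{\theta_{ij}}$ and $y_{ij}/\sqrt{\theta_{ij}}$, and the pseudo-dual function $F^{\#}_{\rm Bethe}$ is $-\log Z$.

**Remark 7.** Two properties can be read off from the definitions.

- The maps $\mathcal R$ and $\mathcal C$ reverse the entrywise order.
- For positive $a_i,b_j$, replacing $\theta_{ij},x_{ij},y_{ij}$ by $a_i\theta_{ij}b_j,\ a_ix_{ij},\ b_jy_{ij}$ preserves the update rules and the beliefs, and it changes $F_{\rm B}$ by a constant. □

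The next lemma reduces the convergence of $Z^{(t)}$ to that of the beliefs.

**Lemma 8.** For every $t\ge1$ and every $\gamma\in\Gamma_n$,
$$\log Z^{(t)}=\sum_{i,j}\Big(\gamma_{ij}\log\frac{\theta_{ij}}{p^{(t)}_{ij}}+(1-\gamma_{ij})\log\big(1-q^{(t)}_{ij}\big)\Big).\tag{3}$$

*Proof:* The equation $x=\mathcal C(y)$ says that $\theta_{ij}=x_{ij}(Y_j-y_{ij})$. Hence
$$1+\frac{x_{ij}y_{ij}}{\theta_{ij}}=\frac1{1-q_{ij}},\qquad X_iY_j=\frac{\theta_{ij}}{p_{ij}(1-q_{ij})}.$$
Since $\gamma$ is doubly stochastic, $\sum_i\log X_i+\sum_j\log Y_j=\sum_{i,j}\gamma_{ij}\log(X_iY_j)$. Substituting these three identities into $\log Z$ gives (3). ■

### B. Location of the Minimum of the Bethe Free Energy Function

**Definition 9.** For a permutation $\sigma$, let $\rho_\sigma$ be the spectral radius of the matrix $A$ with $A_{ii}=0$ and $A_{ik}=\theta_{i\sigma(k)}/\theta_{i\sigma(i)}$ for $k\ne i$. □

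**Lemma 10.** Fix $\sigma$ and put $\rho=\rho_\sigma$. After relabeling the columns so that $\sigma$ is the identity, and rescaling as in Remark 7, we have
$$\sum_{j\ne i}\theta_{ij}=\sum_{j\ne i}\theta_{ji}=\rho\,\theta_{ii}\qquad\text{for all }i.\tag{4}$$

*Proof:* By the Perron–Frobenius theorem [15, Section 8.4], an irreducible non-negative matrix such as $A$ has a positive spectral radius, with positive left and right eigenvectors $w^{\rm L}$ and $w^{\rm R}$. Replace $\theta_{ij}$ by $w^{\rm L}_i\theta_{ij}w^{\rm R}_j/\theta_{ii}$. All three expressions in (4) then equal $\rho\,w^{\rm L}_iw^{\rm R}_i$. ■

**Lemma 11.** Every minimizer $\gamma$ of $F_{\rm B}$ is either positive or a vertex $P_\sigma$ with $\rho_\sigma\le1$.

*Proof:* See Appendix A. ■

### C. The Convergence Theorem

**Theorem 12.** The function $F_{\rm B}$ has a unique minimizer $\gamma$. For every positive $x^{(0)}$,
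$$p^{(t)}\to\gamma,\qquad q^{(t)}\to\gamma,\qquad Z^{(t)}\to\operatorname{perm}_{\rm B}(\theta).\tag{5}$$
More precisely, exactly one of the following holds.

- The matrix $\gamma$ is positive. Then the messages converge to a positive fixed point $(x,y)$ of the SPA whose beliefs equal $\gamma$. This fixed point is unique up to $(x,y)\mapsto(cx,y/c)$, $c>0$.
- The matrix $\gamma$ is a vertex $P_\sigma$, which happens if and only if $\rho_\sigma\le1$. Then $x^{(t)}_{ij}$ and $y^{(t)}_{ij}$ tend to $\infty$ for $j=\sigma(i)$ and to $0$ for $j\ne\sigma(i)$.

The convergence in (5) is exponentially fast, unless $\gamma=P_\sigma$ with $\rho_\sigma=1$.

*Proof:* See Appendix B. ■

The exception in the last sentence cannot be removed.

**Example 13.** Let
$$\theta=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$
The identity permutation has $\rho_\sigma=1$. By Theorem 12 the unique minimizer is the identity matrix, so $\operatorname{perm}_{\rm B}(\theta)=8$ and the assumptions of [1, Theorem 32] hold.

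If a matrix has diagonal entries $u$ and off-diagonal entries $1/v$, then its images under $\mathcal R$ and $\mathcal C$ have the same form, with $(u,v)$ replaced by $(v,u+1/v)$. Every half-iteration therefore increases $uv$ by $1$. Starting from the all-one matrix $x^{(0)}$, we obtain $p^{(t)}_{ii}=\frac{2t+1}{2t+3}$ and $q^{(t)}_{ij}=\frac1{2t+2}$ for $i\ne j$. Lemma 8, with $\gamma$ the identity matrix, gives
$$Z^{(t)}=8\Big(1-\frac1{4(t+1)^2}\Big)^3.$$
The error is asymptotic to $6/t^2$, so it is not bounded by any $Ce^{-\nu t}$. □

## V. Conclusions

The convexity of the Bethe free energy function is the sum of the inequalities (2). The convergence of the SPA rests on the identity (8) in the interior and on the comparison (9) at a vertex. In both cases the identity (3) carries convergence from the beliefs to the estimate of the Bethe permanent. We have not tried to optimize the convergence exponents.

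## Appendix A: Proof of Lemma 11

### A. A Minimizer on the Boundary is a Vertex

Suppose that $\gamma$ has $z\ge1$ entries equal to $0$ and $m<n$ entries equal to $1$. Every row that contains a $1$ has $n-1$ zeros. Some row without a $1$ also contains a zero: this is clear if $m=0$, and otherwise it has a zero in any column that contains a $1$. Hence $z>(n-1)m$.

Let $\gamma_{ij}(\tau)\triangleq(1-\tau)\gamma_{ij}+\tau/n$. By (1),
$$F_{\rm B}(\gamma(\tau))-F_{\rm B}(\gamma)=\frac{z-(n-1)m}{n}\,\tau\log\tau+O(\tau).$$
This is negative for small $\tau>0$, so $\gamma$ is not a minimizer.

### B. A Minimizing Vertex Satisfies $\rho_\sigma\le1$

By Lemma 10 we may assume that $\gamma$ is the identity matrix and that (4) holds. Then
$$\gamma_{ij}(\tau)\triangleq\tau\theta_{ij}\quad(i\ne j),\qquad\gamma_{ii}(\tau)\triangleq1-\tau\rho\,\theta_{ii}$$
defines a doubly stochastic matrix for small $\tau>0$, and
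$$\begin{aligned}
F_{\rm B}(\gamma(\tau))-F_{\rm B}(\gamma)
&\overset{\rm(a)}=\sum_{i\ne j}\tau\theta_{ij}(1+\log\tau)-\sum_i\tau\rho\,\theta_{ii}\big(1+\log(\tau\rho)\big)+O(\tau^2)\\
&\overset{\rm(b)}=-\tau\rho\log(\rho)\sum_i\theta_{ii}+O(\tau^2),
\end{aligned}\tag{6}$$
where step (a) follows from (1) and step (b) from (4). At a minimizer, (6) is non-negative, and so $\rho\le1$.

## Appendix B: Proof of Theorem 12

### A. Convergence to a Positive Minimizer

Let $\gamma$ be a positive minimizer. The partial derivatives of $F_{\rm B}$ are $2+\log\big(\gamma_{ij}(1-\gamma_{ij})/\theta_{ij}\big)$. Lagrange multipliers for the row and column sums therefore give positive numbers $a_i,b_j$ with
$$\theta_{ij}=a_ib_j\,\gamma_{ij}(1-\gamma_{ij}).\tag{7}$$
Put $x^*_{ij}\triangleq a_i\gamma_{ij}$ and $y^*_{ij}\triangleq b_j\gamma_{ij}$. By (7), $y^*=\mathcal R(x^*)$ and $x^*=\mathcal C(y^*)$. Both beliefs of this fixed point equal $\gamma$.

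Let $r^{(t)}_{ij}\triangleq x^{(t)}_{ij}/x^*_{ij}$. Dividing the update rules by the fixed-point equations gives
$$\frac{y^*_{kj}}{y^{(t)}_{kj}}=\sum_{\ell\ne j}\frac{\gamma_{k\ell}}{1-\gamma_{kj}}\,r^{(t-1)}_{k\ell},\qquad
r^{(t)}_{ij}=\frac{\sum_{k\ne i}y^*_{kj}}{\sum_{k\ne i}y^{(t)}_{kj}}=\sum_{k\ne i}\frac{q^{(t)}_{kj}}{1-q^{(t)}_{ij}}\cdot\frac{y^*_{kj}}{y^{(t)}_{kj}}.\tag{8}$$
Both right-hand sides are weighted averages. If $[\lambda_t,\Lambda_t]$ is the smallest interval containing the entries of $r^{(t)}$, then these intervals are nested, and every ratio $y^*_{kj}/y^{(t)}_{kj}$ lies in $[\lambda_{t-1},\Lambda_{t-1}]$. In particular, $q^{(t)}\ge(\lambda_0/\Lambda_0)\gamma$.

Thus $r^{(t)}_{ij}$ is an average of the numbers $r^{(t-1)}_{k\ell}$ with $k\ne i$ and $\ell\ne j$, and each weight is at least
$$\delta\triangleq\frac{\lambda_0}{\Lambda_0}\min_{k,\ell}\gamma_{k\ell}^2>0.$$
Since $n\ge3$, for any two positions $(i,j)$ and $(i',j')$ there are $k\notin\{i,i'\}$ and $\ell\notin\{j,j'\}$. Both $r^{(t)}_{ij}$ and $r^{(t)}_{i'j'}$ then lie in $\delta\,r^{(t-1)}_{k\ell}+(1-\delta)[\lambda_{t-1},\Lambda_{t-1}]$. Hence
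$$\Lambda_t-\lambda_t\le(1-\delta)(\Lambda_{t-1}-\lambda_{t-1}).$$
The intervals shrink to a point $c>0$. So $x^{(t)}\to cx^*$, $y^{(t)}\to y^*/c$, and $p^{(t)},q^{(t)}\to\gamma$, all exponentially fast. Starting the SPA at any positive fixed point shows that this fixed point also has the form $(cx^*,y^*/c)$.

### B. Convergence to a Vertex with $\rho_\sigma\le1$

Let $\sigma$ be any permutation with $\rho\triangleq\rho_\sigma\le1$. By Lemma 10 we may assume that $\sigma$ is the identity and that (4) holds. The rescaling multiplies each message by a fixed positive constant and leaves the beliefs unchanged.

For $u,v>0$, let $E(u,v)$ be the matrix with diagonal entries $u$ and off-diagonal entries $\theta_{ij}/v$. By (4), its images under $\mathcal R$ and $\mathcal C$ have diagonal entries $v/\rho$. Their off-diagonal entries are $\theta_{ij}/(u+c_{ij}/v)$, where $c_{ij}$ is a sum of $n-2\ge1$ entries of $\theta$. With $\alpha\triangleq\min_{i,j}\theta_{ij}$ and $\beta\triangleq\sum_{i,j}\theta_{ij}$, both maps $\mathcal M\in\{\mathcal R,\mathcal C\}$ therefore satisfy
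$$E\big(v/\rho,\ u+\beta/v\big)\le\mathcal M\big(E(u,v)\big)\le E\big(v/\rho,\ u+\alpha/v\big).\tag{9}$$

Write $M_0,M_1,M_2,\dots$ for the messages $x^{(0)},y^{(1)},x^{(1)},\dots$, and consider the recursion
$$u_{h+1}=v_h/\rho,\qquad v_{h+1}=u_h+c_h/v_h,\qquad c_h\in\{\alpha,\beta\}.\tag{10}$$
Because $\mathcal R$ and $\mathcal C$ reverse the order, (9) shows the following.

- If $M_h\le E(u_h,v_h)$, then $M_{h+1}\ge E(u_{h+1},v_{h+1})$ for $c_h=\beta$.
- If $M_h\ge E(u_h,v_h)$, then $M_{h+1}\le E(u_{h+1},v_{h+1})$ for $c_h=\alpha$.

The positive matrix $M_0$ has an upper and a lower bound of the form $E(u,v)$. Hence there are two positive solutions of (10) such that, for every $h$, the matrix $M_h$ lies between the two corresponding matrices $E(u_h,v_h)$.

Every positive solution of (10) satisfies $u_h\to\infty$, and hence also $v_h=\rho u_{h+1}\to\infty$:

- If $\rho<1$, then $u_{h+2}\ge u_h/\rho$, and the growth is exponential.
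- If $\rho=1$, then $u_{h+1}v_{h+1}=u_hv_h+c_h$, so $u_hv_h\le u_0v_0+\beta h$. Therefore
$$u_{h+2}=u_h\Big(1+\frac{c_h}{u_hv_h}\Big)\ge u_h\Big(1+\frac{\alpha}{u_0v_0+\beta h}\Big).$$
The product of these factors diverges over the even $h$ and over the odd $h$, because the harmonic series does.

It follows that the diagonal messages tend to $\infty$ and the off-diagonal messages tend to $0$. Thus $p^{(t)},q^{(t)}\to P_\sigma$, exponentially fast if $\rho<1$.

### C. Completion of the Proof

A minimizer $\gamma$ exists because $\Gamma_n$ is compact. By Lemma 11, one of the two preceding subsections applies to it, so $p^{(t)},q^{(t)}\to\gamma$. A sequence has only one limit, so the minimizer is unique. For the same reason, Subsection B shows that $\rho_\sigma\le1$ implies $\gamma=P_\sigma$.

Finally, use (3) with this $\gamma$ and omit the terms whose coefficient is zero. The right-hand side is then a smooth function of $(p,q)$ near $(\gamma,\gamma)$, and its value at that point is $-F_{\rm B}(\gamma)=\log\operatorname{perm}_{\rm B}(\theta)$. Hence
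$$\big|Z^{(t)}-\operatorname{perm}_{\rm B}(\theta)\big|=O\big(\|p^{(t)}-\gamma\|+\|q^{(t)}-\gamma\|\big),$$
which gives the last limit in (5) and its rate. ■

## References

[1] P. O. Vontobel, "The Bethe permanent of a nonnegative matrix," *IEEE Trans. Inf. Theory*, vol. 59, pp. 1866–1901, 2013; arXiv:1107.4196.

[2] M. Chertkov, L. Kroc, and M. Vergassola, "Belief propagation and beyond for particle tracking," arXiv:0806.1199, 2008.

[3] B. Huang and T. Jebara, "Approximating the permanent with belief propagation," arXiv:0908.1769, 2009.

[4] L. Gurvits, "Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation," arXiv:1106.2844, 2011.

[5] N. Anari and A. Rezaei, "A tight analysis of Bethe approximation for permanent," arXiv:1811.02933, 2018.

[6] I. Narang and W. Perkins, "Structural corrections to the Bethe approximation of the permanent," arXiv:2608.31061, 2026.

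[7] D. Dong and V. Jain, "Optimal girth-dependent bounds for the Bethe approximation of the permanent," arXiv:2609.02017, 2026.

[8] J. S. Yedidia, W. T. Freeman, and Y. Weiss, "Constructing free-energy approximations and generalized belief propagation algorithms," *IEEE Trans. Inf. Theory*, vol. 51, pp. 2282–2312, 2005.

[9] Y. Watanabe and M. Chertkov, "Belief propagation and loop calculus for the permanent of a non-negative matrix," arXiv:0911.1419, 2009.

[10] E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed. Springer, 1981.

[11] M. Lelarge, "Loopy annealing belief propagation for vertex cover and matching: convergence, LP relaxation, correctness and Bethe approximation," arXiv:1401.7923, 2014.

[12] F. Koehler, "Fast convergence of belief propagation to global optima: beyond correlation decay," arXiv:1905.09992, 2019.

[13] J. L. Williams and R. A. Lau, "Approximate evaluation of marginal association probabilities with belief propagation," arXiv:1209.6299, 2012.

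[14] Y. Huang and P. O. Vontobel, "The Bethe partition function and the SPA for factor graphs based on homogeneous real stable polynomials," in *Proc. IEEE Int. Symp. Inf. Theory*, 2024.

[15] R. A. Horn and C. R. Johnson, *Matrix Analysis*. Cambridge University Press, 1990.
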